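\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate,titlesec}
\usepackage[all]{xy}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\titlespacing{\subsubsection}{0pt}{\topsep}{.5em}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sq}[1]{\mathcal{S}(#1)}
\newcommand{\ERE}{{}_{E}R_{E}}
\newcommand{\Peiff}{\mathrm{Peiff}}

\title{\scshape Coherence modulo relations by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

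\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent\textbf{Abstract --}
Dupont and Malbos extended Squier's coherence theorem to rewriting modulo a convergent set
$E$ of axioms. Under a compatibility condition on normal forms, called $E$-normalization,
they showed that confluence diagrams suffice to fill every square of the associated double
groupoid. We give a short self-contained proof of this theorem, which also shows that the
condition is superfluous. The proof applies one elementary lemma on congruences in groupoids
twice, first to vertical cells and then to horizontal cells. We also obtain the coherent
Newman and critical branching lemmas modulo from a single Noetherian induction. It follows
that the critical branchings of every diconvergent polygraph modulo yield a coherent
extension.

\smallskip
\noindent\textbf{M.S.C. 2020 --} 68Q42, 18N10, 18N30.
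\end{minipage}
\end{center}

\section{Introduction}

A presentation is coherent when it comes with enough relations among relations to identify
any two derivations of the same equality. Squier's theorem produces such relations from a
convergent rewriting system: one confluence diagram for each critical branching is enough.
It was proved for monoids in~\cite{SOK94} and for higher categories in~\cite{GM09}. In
algebraic applications, it is often better to keep structural axioms, such as commutativity
or isotopy, apart from the other rules and to rewrite modulo these axioms, in the manner of
Huet~\cite{Huet80} and of Jouannaud and Kirchner~\cite{JK86}. Dupont and Malbos~\cite{DM}
proved a version of Squier's theorem in this setting. The purpose of this article is to give
a simpler proof of their result.

\subsection*{Coherence modulo and double groupoids}

A polygraph modulo $\cP=(R,E,S)$ consists of rules $R$, axioms $E$, and a system $S$ that
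specifies how the rules may be applied up to the axioms. Its coherence is expressed in terms
of squares
\begin{equation}
\label{E:Square}
\vcenter{\xymatrix@R=2em@C=2.5em{
u \ar[r]^-{f} \ar[d]_-{e} & v \ar[d]^-{e'} \\
u' \ar[r]_-{g} & v'
}}
\end{equation}
whose horizontal sides are zigzags of $S$-steps and whose vertical sides are zigzags of
$E$-steps. A set of squares is \emph{coherent} if every square bounds a cell of the double
groupoid that it generates. The \emph{Squier extension} $\Sq{\Gamma}$ of a set of squares
$\Gamma$ is built from $\Gamma$, the confluence diagrams of $E$, and the squares that commute
independent steps. With the terminology recalled in Section~\ref{S:Preliminaries}, the main
result of Dupont and Malbos reads as follows.

\begin{quote}
\textbf{Theorem} \cite[Thm.~6.2.2]{DM}\textbf{.}
\emph{If an $n$-polygraph modulo is $\Gamma$-diconvergent and $E$-normalizing, then each
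Squier extension $\Sq{\Gamma}$ is coherent.}
\end{quote}

Their proof takes Squier's theorem for $E$ as an input and uses two normalization strategies,
one for $E$ and one for $S$. It cuts $f$ and $g$ into monotone pieces, attaches a confluence
cell to each piece, inserts correcting cells between them, and pastes the results. The
hypothesis of $E$-normalization coordinates the two strategies, so that all these cells end
at one common normal form. Decreasing order operators are introduced
in~\cite[\S6.2.5--6.2.6]{DM} to check this hypothesis. A second theorem, with its own proof,
trades it for a commutation condition on the strategies and an additional family of
squares~\cite[Thm.~6.3.3]{DM}.

\subsection*{Coherence by congruences}

We prove the following statement, which contains both theorems.

\begin{quote}
\textbf{Theorem \ref{T:Main}.}
\emph{Let $\cP=(R,E,S)$ be a normalizing and $\Gamma$-confluent $n$-polygraph modulo, with
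$E$ convergent. Then each Squier extension $\Sq{\Gamma}$ is coherent.}
\end{quote}

The idea is to forget the vertical sides. Write $f\approx g$ when some cell has top $f$ and
bottom~$g$. By Squier's theorem for $E$, a vertical side of a cell can be replaced by any
parallel one. Hence $\approx$ determines which squares bound a cell, and it is compatible
with composition. It is thus a congruence, although it relates arrows that are not parallel.
Choose for every $u$ an arbitrary $S$-path $\sigma_u$ from $u$ to a normal form. Filling the
square~\eqref{E:Square} then comes down to the computation
\[
f\sigma_v \;\approx\; \sigma_u \;\approx\; \sigma_{u'} \;\approx\; g\sigma_{v'},
\]
followed by the cancellation of $\sigma_v\approx\sigma_{v'}$. The four normal forms need not
coincide, so there are no strategies to coordinate. The same computation, stated as
Lemma~\ref{L:Cancellation}, also finishes the proof of Squier's theorem for $E$. The whole
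argument, with that theorem included, takes about a page, and it borrows only definitions
from~\cite{DM}.

For congruences that relate only parallel arrows, Lemma~\ref{L:Cancellation} is the usual
last step in the proof of Squier's theorem, and our treatment of $E$ is the classical
one~\cite{SOK94,GM09,GM18}. Abstract versions of that argument are given by Kraus and von
Raumer~\cite{KvR22} and by Mimram~\cite{Mimram25}, and a version for cubical categories with
connections by Malbos, Massacrier and Struth~\cite{MMS25}. After~\cite{DM}, the closest work
is that of Schelstraete~\cite{Sch24,Sch25}. He studies coherence modulo by means of an
equivalence relation on parallel composites of rules and axioms, and he compares rewriting
paths up to axioms applied at both ends. This comparison is a globular counterpart
of~$\approx$. In a double groupoid, however, horizontal and vertical cells do not compose, and
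a globular identification of the two ways around a square does not by itself provide a
filling cell. Finally, the boundaries of the cells of a double groupoid form its \emph{frame}
in the sense of Andruskiewitsch and Natale~\cite{AN09}, and congruences that relate
non-parallel arrows were studied by Bednarczyk, Borzyszkowski and Paw{\l}owski~\cite{BBP99}.

\subsection*{Coherence from critical branchings}

In practice, $\Gamma$-confluence is checked on critical branchings. Theorem~\ref{T:Main} does
not depend on this reduction, but the reduction can be shortened as well.

\begin{quote}
\textbf{Theorem \ref{T:Local}.}
\emph{For a terminating $n$-polygraph modulo, $\Gamma$-confluence, local $\Gamma$-confluence
and $\Gamma$-critical confluence are equivalent.}
\end{quote}

This result is due to Dupont and Malbos~\cite[Thms.~5.1.5 and~5.2.3]{DM}. It is a coherent
form of results of Newman~\cite{Newman42}, Huet~\cite{Huet80}, and Jouannaud and
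Kirchner~\cite[Thm.~5]{JK86}. The original proof uses three double inductions over an
auxiliary rewriting system on pairs of cells, together with an action of the axioms on
squares. Ours is one induction on the classes modulo $E$. Combining the two theorems, we
remove $E$-normalization from~\cite[Cor.~6.2.4]{DM}, and we show that the squares produced by
the action can be left out of the resulting coherent extension.

\subsection*{Organization of the article}

Section~\ref{S:Preliminaries} collects the definitions. Section~\ref{S:Congruences} contains
the entire proof of the coherence theorem. Section~\ref{S:Critical} treats critical
branchings, and ends with an example to which neither of the two coherence theorems
of~\cite{DM} applies.

\section{Preliminaries}
\label{S:Preliminaries}

We fix an integer $n\geq 1$ and recall from~\cite{DM} the notions that occur in the
statements. Background on polygraphs can be found in~\cite{GM09}.

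\subsection{Polygraphs modulo}

\subsubsection{Steps and paths}
An $n$-polygraph $P$ generates a free $n$-category $P^\ast$ and a free $(n,n-1)$-category
$P^\top$. We regard $P^\top$ as a groupoid, whose \emph{objects} are the $(n-1)$-cells and
whose \emph{arrows} are the $n$-cells. Accordingly, $fg$ stands for $f\star_{n-1}g$, that is
$f$ followed by $g$. The inverse of $f$ is written $f^-$, and all identities are written $1$.
A \emph{whisker} is an expression
\[
C \;=\; x_{n-1}\star_{n-2}\bigl(\cdots(x_1\star_0\square\star_0 y_1)\cdots\bigr)
\star_{n-2}y_{n-1},
\]
where $x_k$ and $y_k$ are $k$-cells. The substitution $f\mapsto C[f]$ preserves identities,
composites and inverses of arrows. A \emph{$P$-step} is an $n$-cell $C[\gamma]$ with
$\gamma\in P_n$. By the exchange relations, every $n$-cell of $P^\ast$ is a possibly empty
composite of steps, called a \emph{$P$-path}, and the steps generate the groupoid $P^\top$.
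We use the same letter for a path and for its image in $P^\top$.

An object is \emph{reducible} if it is the source of a step. A path is \emph{normalizing} if
its target is irreducible, and this target is then a \emph{normal form} of its source. The
polygraph $P$ is \emph{normalizing} if every object has a normal form. This holds when $P$ is
\emph{terminating}, that is, has no infinite sequence of consecutive steps. It is
\emph{convergent} if it is terminating and any two paths with the same source extend to paths
with the same target.

\subsubsection{Polygraphs modulo}
Let $R$ and $E$ be $n$-polygraphs that agree up to dimension $n-2$, with
$E_{n-1}\subseteq R_{n-1}$. As in the introduction of~\cite{DM} and in the proof of its
Theorem~6.2.2, the axioms act on all the $(n-1)$-cells of $R_{n-1}^\ast$, so that $E$ stands
from now on for the polygraph $(R_{\leq n-1},E_n)$. We write $u\sim_E v$ if there is an arrow
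$u\to v$ in $E^\top$.

Let $\ERE$ be the set of consecutive triples $(e,r,e')$, with $r$ an $R$-step and $e,e'$
arrows of $E^\top$. Such a triple is viewed as a rule from the source of $e$ to the target of
$e'$. An \emph{$n$-polygraph modulo} is a triple $\cP=(R,E,S)$ with
$R_n\subseteq S\subseteq\ERE$. The symbols $S$ and $\ERE$ also denote the corresponding
$n$-polygraphs over $R_{\leq n-1}$. One says that $\cP$ is \emph{terminating} if $\ERE$ is
terminating, and \emph{normalizing} if $S$ is normalizing. The first property implies the
second. One says that $\cP$ is \emph{$E$-normalizing} if every $E$-irreducible object has an
$E$-irreducible $S$-normal form. We never assume this last property.

\subsubsection{Branchings}
\label{SSS:Branchings}
A \emph{branching} $(f,e,g)$ of $\cP$ consists of an arrow $e:u\to v$ of $E^\top$ and of
$S$-paths $f$ from $u$ and $g$ from $v$. It is \emph{local} if $f$ is a step and either $e=1$
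and $g$ is a step, or $g=1$ and $e$ is an $E$-step or the inverse of one. A local branching
thus has two branches of length one with a common source. It is
\begin{enumerate}[\bfseries i)]
\item \emph{aspherical} if the two branches are the same step,
\item \emph{Peiffer} if they are, in some order, $a\star_i y$ and $x\star_i b$, where
$i\leq n-2$ and $a,b$ are $n$-cells of length one with sources $x,y$,
\item \emph{critical} if it is neither aspherical nor Peiffer, and is not obtained by
whiskering another local branching.
\end{enumerate}
The same terms apply to the local branchings of $E$, which are the pairs of $E$-steps with a
common source. In both cases, \emph{every local branching is obtained by whiskering an
aspherical, Peiffer or critical one}. Indeed, let $N_k$ be the number of generating $k$-cells
in the $k$-source of the branches. Removing a non-trivial whisker lowers
$(N_{n-1},\dots,N_1)$ lexicographically, so it can be done only finitely many times.

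\subsection{Square extensions}

\subsubsection{Filled squares}
A \emph{square} is a quadruple $(f,g;e,e')$ arranged as in~\eqref{E:Square}, with $f,g$ in
$S^\top$ and $e,e'$ in $E^\top$. A \emph{square extension} of $\cP$ is a family $\Delta$ of
such quadruples with $f,g$ in $S^\ast$. It freely generates an $(n-1)$-category enriched in
double groupoids, with horizontal cells $S^\top$ and vertical cells $E^\top$. The square
cells of this structure are the formal pastings of whiskered elements of~$\Delta$, of
identities and of inverses~\cite[\S3.2]{DM}. We call a square \emph{$\Delta$-filled} if it is
the boundary of a square cell. The extension $\Delta$ is \emph{coherent} if every square is
$\Delta$-filled.

By construction, the set of $\Delta$-filled squares contains $\Delta$, is stable under
whiskers, and is closed under the following rules, which record the operations of a double
groupoid:
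\[
\begin{array}{l@{\qquad}rcl}
\text{(I)}  & & & (f,f;1,1)\ \text{ and }\ (1,1;e,e),\\[3pt]
\text{(V1)} & (f,g;e,e'),\ (g,h;d,d') & \Longrightarrow & (f,h;ed,e'd'),\\[3pt]
\text{(V2)} & (f,g;e,e') & \Longrightarrow & (g,f;e^-,{e'}^-),\\[3pt]
\text{(H1)} & (f,g;e,e'),\ (f',g';e',e'') & \Longrightarrow & (ff',gg';e,e''),\\[3pt]
\text{(H2)} & (f,g;e,e') & \Longrightarrow & (f^-,g^-;e',e).
\end{array}
\]

\subsubsection{Coherent confluence}
\label{SSS:CoherentConfluence}
The square extension $\Peiff$ of \emph{Peiffer squares} consists of the squares
\[
(f\star_i v,\;f\star_i v';\;u\star_i e,\;u'\star_i e),
\]
for $f:u\to u'$ in $S^\ast$, $e:v\to v'$ in $E^\top$ and $i\leq n-2$, and of the similar ones
with the factors in the opposite order. Given a square extension $\Gamma$, an action of
$E^\top$ on squares is used in~\cite[\S5.1.1]{DM} to enlarge $\Gamma$ to a square extension
$E\rtimes\Gamma$. The formula for this action plays no role here: our arguments apply to any
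square extension containing $\Gamma$ in place of $E\rtimes\Gamma$.

Let $\Gamma^{\curlyvee}$ be the structure generated as above by $E\rtimes\Gamma\cup\Peiff$,
but with horizontal cells $S^\ast$ and without the inverses of type (H2). We call the
boundaries of its square cells \emph{$\Gamma$-tiled}. They are stable under whiskers and
under (I), (V1), (V2) and (H1). A branching $(f,e,g)$ is \emph{confluent} if it can be
completed to a square
\begin{equation}
\label{E:Confluence}
(ff',gg';e,e'),\qquad\text{with $f'$ and $g'$ in $S^\ast$},
\end{equation}
and \emph{$\Gamma$-confluent} if this square can be chosen $\Gamma$-tiled. One says that
$\cP$ is \emph{confluent}, or \emph{$\Gamma$-confluent}, if all its branchings are.
In~\cite{DM} the path $f$ is required to be non-empty, which makes no difference by (I) and
(V2). Finally, $\cP$ is \emph{diconvergent} (resp.\ \emph{$\Gamma$-diconvergent}) if it is
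terminating and confluent (resp.\ $\Gamma$-confluent) and $E$ is convergent.

\subsubsection{Squier extensions}
\label{SSS:Squier}
Suppose that $E$ is convergent. For each critical branching $(e,e')$ of $E$, choose $E$-paths
$d,d'$ such that $ed$ and $e'd'$ are parallel, and let $\Sq{E}$ be the family of the squares
$(1,1;ed,e'd')$. The corresponding \emph{Squier extension} of $\Gamma$ is
\[
\Sq{\Gamma} \;:=\; E\rtimes\Gamma\,\cup\,\Peiff\,\cup\,\Sq{E}.
\]
It contains the generators of $\Gamma^{\curlyvee}$, so every $\Gamma$-tiled square is
$\Sq{\Gamma}$-filled.

\section{Coherence by congruences}
\label{S:Congruences}

In this section we prove a lemma on groupoids, and we deduce the coherence theorem by
applying it to $E^\top$ and then to $S^\top$.

\subsection{Congruences and normalizing paths}

\subsubsection{Congruences}
By a \emph{congruence} on a groupoid we mean an equivalence relation $\approx$ on the set of
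all its arrows such that
\begin{enumerate}[\bfseries i)]
\item $f\approx g$ implies $f^-\approx g^-$,
\item $f\approx g$ and $f'\approx g'$ imply $ff'\approx gg'$, whenever both composites exist.
\end{enumerate}
Related arrows may have different sources and different targets.

\begin{lemma}
\label{L:Cancellation}
Let $P$ be a normalizing $n$-polygraph, $\approx$ a congruence on $P^\top$, and $\sim$ an
equivalence relation on its objects. Suppose that $p\approx q$ for all normalizing paths
$p,q$ whose sources are related by $\sim$. Then $f\approx g$ for all arrows $f:u\to v$ and
$g:u'\to v'$ of $P^\top$ such that $u\sim u'$ and $v\sim v'$.
\end{lemma}

\begin{proof}
Choose a normalizing path $\sigma_x$ from each object $x$. We claim that
$h\sigma_y\approx\sigma_x$ for every arrow $h:x\to y$. If $h$ is a path, this holds by
hypothesis. If it holds for $h:x\to y$ and $k:y\to z$, then it holds for $hk$ and $h^-$,
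because
\[
hk\sigma_z\approx h\sigma_y\approx\sigma_x
\qquad\text{and}\qquad
h^-\sigma_x\approx h^-h\sigma_y=\sigma_y .
\]
Paths generate $P^\top$, so the claim follows. It gives
$f\sigma_v\approx\sigma_u\approx\sigma_{u'}\approx g\sigma_{v'}$. Composing with
$\sigma_v^-\approx\sigma_{v'}^-$, we obtain $f\approx g$.
\end{proof}

\subsection{The coherence theorem}

\begin{theorem}
\label{T:Main}
Let $\cP=(R,E,S)$ be a normalizing $n$-polygraph modulo, with $E$ convergent. If $\cP$ is
$\Gamma$-confluent for a square extension $\Gamma$, then each Squier extension $\Sq{\Gamma}$
is coherent.
\end{theorem}

\begin{proof}
Throughout the proof, \emph{filled} means $\Sq{\Gamma}$-filled.

\medskip
\noindent\emph{Step 1: vertical cells.}
For parallel arrows $e,e'$ of $E^\top$, write $e\equiv e'$ if $(1,1;e,e')$ is filled. This is
an equivalence relation by (I), (H1) and (H2), and a congruence by (V1) and (V2).

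For each local branching $(e,e')$ of $E$, there are $E$-paths $d,d'$ with $ed\equiv e'd'$.
This is clear in the aspherical case, follows from the exchange relation in the Peiffer case,
and is provided by $\Sq{E}$ in the critical case. The general case follows by whiskering,
see~\S\ref{SSS:Branchings}.

We show by Noetherian induction on $u$ that any two normalizing $E$-paths from $u$ are
congruent. If $u$ is irreducible, both are empty. Otherwise write them $ep$ and $e'p'$, where
$e,e'$ are steps, and take $d,d'$ as above. After extending $d$ and $d'$ by one and the same
path, we may assume that they are normalizing. The induction hypothesis gives $p\equiv d$ and
$p'\equiv d'$, hence $ep\equiv ed\equiv e'd'\equiv e'p'$.

Lemma~\ref{L:Cancellation}, with equality as the relation $\sim$, now shows that
$e\equiv e'$ for all parallel arrows $e,e'$ of $E^\top$.

\medskip
\noindent\emph{Step 2: horizontal cells.}
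For arrows $f,g$ of $S^\top$, write $f\approx g$ if some square $(f,g;e,e')$ is filled. In
that case, any other square $(f,g;d,d')$ is obtained by (H1) from the three squares
\[
\xymatrix@R=2em@C=3em{
u \ar@{=}[r] \ar[d]_-{d} & u \ar[r]^-{f} \ar[d]_-{e} & v \ar@{=}[r] \ar[d]^-{e'}
& v \ar[d]^-{d'} \\
u' \ar@{=}[r] & u' \ar[r]_-{g} & v' \ar@{=}[r] & v'
}
\]
of which the outer two are filled by Step~1. Therefore
\begin{equation}
\label{E:Sides}
\text{if $f\approx g$, then every square with top $f$ and bottom $g$ is filled.}
\end{equation}

The relation $\approx$ is an equivalence relation by (I), (V1) and (V2), and it respects
inverses by (H2). Suppose that $(f,g;e,e')$ and $(f',g';d,d')$ are filled and that $ff'$ and
$gg'$ exist. Then $(f',g';e',d')$ is a square. It is filled by~\eqref{E:Sides}, and (H1)
gives $ff'\approx gg'$. Thus $\approx$ is a congruence.

Let $p,q$ be normalizing $S$-paths whose sources are joined by an arrow $e$ of $E^\top$. By
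$\Gamma$-confluence, some square $(pp',qq';e,e')$ is filled, where $p',q'$ are $S$-paths.
These two paths start at irreducible objects, so they are empty, and $p\approx q$. Hence
Lemma~\ref{L:Cancellation} applies to $S$, with $\sim_E$ as the relation $\sim$. It gives
$f\approx g$ for every square $(f,g;e,e')$, and this square is filled by~\eqref{E:Sides}.
\end{proof}

A terminating polygraph modulo is normalizing, and adding squares to a coherent extension
keeps it coherent. We thus obtain the following result, of which Theorems~6.2.2 and~6.3.3
of~\cite{DM} are special cases.

\begin{corollary}
If an $n$-polygraph modulo is $\Gamma$-diconvergent, then each Squier extension
$\Sq{\Gamma}$ is coherent, and so is every square extension that contains it.
\end{corollary}

\subsubsection{Remarks}
When $R_n$ is empty, Theorem~\ref{T:Main} reduces to the conclusion of Step~1, which is
Squier's theorem for $E$. Any proof of the theorem must therefore prove or quote that
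conclusion, and Step~2 is all that the passage to rewriting modulo adds to it.

The existence of $S$-normal forms cannot be dropped. Take $n=1$, a single object $u$, a
single rule $r:u\to u$, and let $E_1$ and $\Gamma$ be empty. Since $r^ir^j=r^jr^i$, every
branching is $\Gamma$-confluent. But the only square cells are identities, so $(r,1;1,1)$ is
not filled.

\section{Coherence from critical branchings}
\label{S:Critical}

In this section we reduce $\Gamma$-confluence to a condition on critical branchings, and we
combine this reduction with Theorem~\ref{T:Main}. We fix an $n$-polygraph modulo
$\cP=(R,E,S)$ and a square extension $\Gamma$ of $\cP$.

\subsection{Coherent confluence by induction on classes}

\subsubsection{Local and critical confluence}
One says that $\cP$ is \emph{locally $\Gamma$-confluent} if its local branchings are
$\Gamma$-confluent. It is \emph{$\Gamma$-critically confluent} if this holds for those
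critical branchings that have one of the forms
\begin{equation}
\label{E:Forms}
(f,1,r)\ \text{ with $r$ an $R$-step},
\qquad\text{or}\qquad
(f,e,1).
\end{equation}
The next theorem makes no assumption on $E$. Vertical sides can then no longer be replaced at
will, so the proof keeps track of the left side of each square.

\begin{theorem}
\label{T:Local}
If $\cP$ is terminating, then $\Gamma$-confluence, local $\Gamma$-confluence and
$\Gamma$-critical confluence of $\cP$ are equivalent.
\end{theorem}

\begin{proof}
Each property clearly implies the next. Suppose that $\cP$ is $\Gamma$-critically confluent.
Then every local branching of one of the forms~\eqref{E:Forms} is $\Gamma$-confluent. Indeed,
removing a whisker preserves these forms, so by~\S\ref{SSS:Branchings} only the aspherical
and Peiffer cases remain. For $(f,1,r)$ they follow from (I) and the exchange relation, and
for $(f,e,1)$ from a Peiffer square.

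For $S$-paths $p,q$, write $p\approx_e q$ if some square $(p,q;e,e')$ is $\Gamma$-tiled. By
(I), (V2) and (V1),
\[
p\approx_1 p,
\qquad
p\approx_e q\ \Longrightarrow\ q\approx_{e^-}p,
\qquad
p\approx_e q\approx_d t\ \Longrightarrow\ p\approx_{ed}t .
\]
For classes $X,Y$ of objects under $\sim_E$, write $Y\prec X$ if a non-empty $S$-path leads
from an element of $X$ to an element of $Y$. An infinite descending chain of classes would
give an infinite sequence of consecutive $\ERE$-steps, so $\prec$ is well founded. We prove
by induction on $X$ that
\begin{equation}
\label{E:Claim}
\begin{gathered}
p\approx_e q\quad\text{for all $u,v\in X$, all $e:u\to v$ in $E^\top$,}\\
\text{and all normalizing $S$-paths $p$ from $u$ and $q$ from $v$.}
\end{gathered}
\end{equation}
This implies $\Gamma$-confluence, since both paths of a branching extend to normalizing ones.

If no element of $X$ is $S$-reducible, then $p$ and $q$ are empty, and (I)
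gives~\eqref{E:Claim}. Otherwise, as $S\subseteq\ERE$, some $w\in X$ is the source of an
$R$-step $r$. Fix a normalizing $S$-path $t=rt'$ from $w$. We compare every normalizing path
from $X$ with $t$, in three stages.

\medskip
\noindent\textbf{a)}
\emph{Let $p=fp'$ be a normalizing path from an element of $X$, where $f$ is a step. If
$(f,e,g)$ is a $\Gamma$-confluent branching, then $p\approx_e gq$ for some normalizing
path~$q$.}

Take a $\Gamma$-tiled square $(ff',gg';e,e')$, and normalizing paths $s$ and $s'$ from the
source and the target of $e'$. The induction hypothesis applies to the classes of the targets
of $f$ and of $ff'$. It gives $p'\approx_1 f's$ and $s\approx_{e'}s'$. By (I) and (H1), we
get $p\approx_1 ff's\approx_e gg's'$.

\medskip
\noindent\textbf{b)}
\emph{Let $p$ be a non-empty normalizing path from $u\in X$, and let $e:u\to v$ be an arrow
of $E^\top$. Then $p\approx_e q$ for some non-empty normalizing path $q$.}

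By composition, it suffices to treat the case where $e$ is an $E$-step or the inverse of one.
Then \textbf{a)}, with $g=1$, gives a normalizing path $q$ such that $p\approx_e q$. The
targets of $p$ and $q$ lie in the same class $Y$, and $Y\prec X$. Hence $Y\neq X$, and $q$ is
non-empty.

\medskip
\noindent\textbf{c)}
\emph{For every normalizing path $p$ from $u\in X$ and every $d:u\to w$ in $E^\top$, we have
$p\approx_d t$.}

By \textbf{b)} applied to $t$ and $d^-$, the object $u$ is reducible, so $p$ is non-empty. By
\textbf{b)} again, $p\approx_d p_1$ for a non-empty normalizing path $p_1$ from $w$. By
\textbf{a)}, with $e=1$ and $g=r$, we have $p_1\approx_1 rq$ for a normalizing path $q$.
The induction hypothesis at the target of $r$ gives $q\approx_1 t'$, hence $rq\approx_1 t$.

\medskip
To prove~\eqref{E:Claim}, choose $d:v\to w$ in $E^\top$. By \textbf{c)} we have
$p\approx_{ed}t$ and $q\approx_d t$, and therefore $p\approx_e q$.
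\end{proof}

\subsection{Coherent completion}

\subsubsection{Generating confluences}
When $\cP$ is confluent, a \emph{family of generating confluences} of $\cP$ is a square
extension obtained by choosing one square~\eqref{E:Confluence} for each critical branching of
one of the forms~\eqref{E:Forms}.

\begin{corollary}
\label{C:Completion}
Let $\Gamma$ be a family of generating confluences of a diconvergent $n$-polygraph modulo
$\cP$. Then each Squier extension $\Sq{\Gamma}$ is coherent. Its subfamily
$\Gamma\cup\Peiff\cup\Sq{E}$ is already coherent.
\end{corollary}

\begin{proof}
The elements of $\Gamma$ are $\Gamma$-tiled, so $\cP$ is $\Gamma$-critically confluent. It is
then $\Gamma$-confluent by Theorem~\ref{T:Local}, and Theorem~\ref{T:Main} applies. The only
property of the square extension $E\rtimes\Gamma$ used in these arguments is that it contains
$\Gamma$. They therefore remain valid when $E\rtimes\Gamma$ is replaced by $\Gamma$
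in~\S\ref{SSS:CoherentConfluence} and~\S\ref{SSS:Squier}, which gives the second assertion.
\end{proof}

\subsubsection{Example}
Take $n=2$, with one $0$-cell and three generating $1$-cells $a,b,c$, and set
\[
R_2=S=\{a\to b\},
\qquad
E_2=\{b\to c\}.
\]
The polygraph $E$ is convergent, and $\cP$ is terminating because each $\ERE$-step lowers the
number of occurrences of $a$. Two branches that act at different positions of a word form a
Peiffer branching, and a local branching whose branches act at the same position is
aspherical. Thus neither $\cP$ nor $E$ has a critical branching. By Theorem~\ref{T:Local} and
Corollary~\ref{C:Completion}, the Peiffer squares alone form a coherent extension.

The word $a$ is $E$-irreducible, whereas its only $S$-normal form $b$ is not. So $\cP$ is not
$E$-normalizing, and~\cite[Thm.~6.2.2]{DM} does not apply. Neither
does~\cite[Thm.~6.3.3]{DM}. Its commutation condition would require an $S$-path from the
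$E$-normal form of $a$ to that of $b$, that is from $a$ to $c$, and there is no such path.

\end{document}
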